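\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}
\newcommand{\ep}{\epsilon}
\newcommand{\T}{\mathbf{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\Li}{\mathrm{Li}_2}
\allowdisplaybreaks

\begin{document}
\title{Associated production of a Higgs boson with top quarks\\
beyond the leading soft approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hadronic $t\bar th$ production gives direct access to the top quark Yukawa coupling. Its next-to-next-to-leading order (NNLO) QCD prediction rests on leading-power approximations of the two-loop amplitudes. We extend the soft Higgs boson factorization formula to next-to-leading power, at all orders in $\alpha_s$. The $t\bar th$ amplitude is expressed through the $t\bar t$ amplitude at a shifted top quark mass and two universal color operators. We calculate these operators analytically to the order needed at NNLO. This determines the two-loop virtual correction in both the $q\bar q$ and $gg$ channels, with full color and with top quark loops, up to terms of second relative order in the Higgs boson momentum.
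\end{abstract}

\section{Introduction}
\label{sec:intro}

A precise determination of the top quark Yukawa coupling is a central aim of the LHC. The most direct measurement uses $pp\to t\bar th$, for which the high-luminosity run is expected to reach an accuracy of about 2\%.

The next-to-leading order (NLO) QCD corrections \cite{Beenakker,Reina}, reviewed by Dawson, Jackson, Orr, Reina and Wackeroth \cite{source}, reduced the theoretical uncertainty to 15--20\%. The cross section has since been obtained at NNLO \cite{Catani,Devoto}, and combined with resummation and electroweak corrections \cite{Balsach} and with parton showers \cite{Biello}. In these predictions the finite part of the two-loop amplitude is estimated from two limits, each known at leading power only: that of a soft Higgs boson \cite{Catani,Devoto} and that of high energy \cite{Devoto,Wang}.

Direct two-loop calculations are numerical and still partial. They cover the closed quark loops in the $q\bar q$ channel \cite{Agarwal}, the $q\bar q$ channel at leading color \cite{Chen}, and benchmark points in the $gg$ channel at leading color \cite{Porcari}. Ref.~\cite{Chen} assigns an uncertainty of 57\% to its two-loop term because of the missing color structures. For the dominant $gg$ channel, all information on the full-color finite part comes from the two leading-power limits.

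In this paper we present the next term of the soft expansion. Section~\ref{sec:all} gives a factorization formula valid at all orders in $\alpha_s$, whose relative error is quadratic in the Higgs boson momentum. The error of the formula of Refs.~\cite{Catani,Devoto} is linear. The new term includes emission from internal top quark lines and from top quark loops. Section~\ref{sec:nnlo} gives every ingredient that it requires at NNLO. These are results for the amplitudes, and we do not give a new numerical value of the cross section. The expansion treats the Higgs boson as light compared with the quark, so it does not apply to $b\bar bh$ production.

The formula is a scalar analogue of the Low--Burnett--Kroll theorem \cite{LBK}. Subleading soft scalar theorems with a mass derivative were given in Refs.~\cite{Biswas,Derda}, and loop corrections in scalar theories were studied in Ref.~\cite{Cohen}. Closest in method is Engel's all-order soft photon theorem \cite{Engel}, in which the soft function is one-loop exact. Subleading soft gluon emission from massive quarks is known at one loop \cite{CME}. We also borrow the Higgs low-energy theorems \cite{LET}, the use of shifted momenta \cite{DelDuca}, and the link between soft logarithms and deflected trajectories \cite{SahooSen}.

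The main technical difficulties are a non-abelian soft function, needed at two loops, and the soft and collinear regions generated by top quark loops. They are treated in Appendices~\ref{app:K} and \ref{app:J}.

\boldmath
\section{Results for $t\bar th$ production at all orders}
\label{sec:all}
\unboldmath

We consider two partons of momenta $p_1,p_2$ producing $t(p_3)\,\bar t(p_4)\,h(q)$ in $d=4-2\ep$ dimensions. The top quark pole mass is $m$. There are $n_l$ massless flavors without Yukawa couplings, and $a=\alpha_s^{(n_l)}(\mu)/\pi$ is the $\overline{\rm MS}$ coupling. In the soft limit all components of $q$, and hence $M_h$, are of order $\lambda m$ with $\lambda\to0$. The scattering angles and the nonzero relative velocity of the top quarks are held fixed. Error estimates are understood up to powers of $\ln\lambda$.

With $d_j=2p_j\cdot q+M_h^2$, define
\begin{equation}
\eta=2m^2\Big(\frac1{d_3}+\frac1{d_4}\Big),\qquad
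\tilde p_3=p_3+\frac{d_4\,q}{d_3+d_4},\qquad
\tilde p_4=p_4+\frac{d_3\,q}{d_3+d_4}.
\label{eq:map}
\end{equation}
Then $\tilde p_3+\tilde p_4=p_1+p_2$ and
\begin{equation}
\tilde p_3^2=\tilde p_4^2=\tilde m^2\equiv m^2+\frac{d_3d_4}{d_3+d_4}\Big(1-\frac{M_h^2}{d_3+d_4}\Big).
\end{equation}
These are exact $t\bar t$ kinematics for a quark of mass $\tilde m$, with the incoming momenta unchanged. Spin states are carried from $p_j$ to $\tilde p_j$ by a pure boost. We also use
\begin{equation}
\beta_{1,2}=-p_{1,2},\quad \beta_{3,4}=\frac{p_{3,4}}m,\quad
\omega_i=\beta_i\cdot q,\quad w_{ik}=-\beta_i\cdot\beta_k,\quad
e_j=\frac q{\omega_j}-\beta_j\quad(j=3,4).
\end{equation}
Note that $e_j\cdot\beta_j=0$. The color charges obey $\sum_i\T_i=0$ and $\T_i^2=C_i$.

Infrared poles are removed by the minimal subtraction matrix $Z(\{\beta_i\},a)$ of Ref.~\cite{FNPY}, with $dZ/d\ln\mu=-Z\Gamma$. We call the finite remainders $\cR_h$ for $t\bar th$ and $\cR$ for $t\bar t$. The low-energy theorems involve two derivatives with respect to the bare top quark mass, taken at fixed bare coupling of the full theory:
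\begin{equation}
F=\frac{\partial\ln m}{\partial\ln m_0},\qquad
\kappa=\frac{\partial\ln a}{\partial\ln m_0}.
\end{equation}
We write $\kappa_0=\kappa\,\partial\ln g_0^2/\partial\ln a$, where $g_0$ is the bare $n_l$-flavor coupling.

Let $W$ be the vacuum expectation value of four Wilson lines running from the origin along the $\beta_i$. We define three kinds of bare, process-independent functions.
\begin{itemize}
\item $K_j$ is the first-order change of $W$ when the heavy line $j$ is bent into
\begin{equation}
x(s)=s\beta_j+\xi(s)\,e_j,\qquad \xi(s)=\frac{e^{i\omega_js}-1}{i\omega_j}.
\label{eq:path}
\end{equation}
\item $J_s$ is the first-order change of $W$ under $\delta g_0^2(x)=g_0^2e^{iq\cdot x}$ in the gluon action.
\item $J_i$, for $i=1,2$, is the relative change, under the same variation, of the matrix element of the canonically normalized, gauge-invariant collinear field between parton $i$ and the vacuum.
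\end{itemize}

Our main result is
\begin{equation}
\boxed{\;v\,\cR_h=\Big[F\eta+F\cK+\kappa\Big(a\frac{\partial}{\partial a}+\cJ\Big)\Big]
\cR(p_1,p_2,\tilde p_3,\tilde p_4;\tilde m)+O(\lambda)\;}
\label{eq:main}
\end{equation}
where $v$ is the Higgs vacuum expectation value and, with $\delta_e=\sum_{j=3,4}e_j\cdot\partial/\partial\beta_j$,
\begin{equation}
\cK=Z^{-1}(\delta_e+K_3+K_4)Z,\qquad
\cJ=Z^{-1}\Big[a\frac{\partial}{\partial a}+\frac{\kappa_0}{\kappa}(J_s+J_1+J_2)\Big]Z .
\label{eq:ren}
\end{equation}
The derivatives in Eq.~(\ref{eq:ren}) act on $Z$ only. The $O(1/\lambda)$ part of Eq.~(\ref{eq:main}) is the formula of Refs.~\cite{Catani,Devoto}.

We derive Eq.~(\ref{eq:main}) in four steps, using heavy quark effective theory for the top quarks and soft-collinear effective theory \cite{SCET} for the light partons. As is standard, we take these theories to reproduce the asymptotic expansion order by order in perturbation theory \cite{regions}. The modes are hard, soft with momenta of order $\lambda m$, and collinear to $p_{1,2}$ with virtuality $p_i\cdot q\sim\lambda m^2$.

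\paragraph{The effective Lagrangian.}
The Higgs boson is a background field, $m_0\to m_0(1+\phi)$ with $\phi=e^{iq\cdot x}/v$, and we need the term linear in $\phi$. Consider an operator linear in $\phi$ whose other fields and derivatives have total dimension $n$. With soft fields it contributes at order $\lambda^{n-4}$. With collinear fields, whose invariants are $O(\lambda m^2)$, it contributes at order $\lambda^{(n-4)/2}$, and chiral symmetry excludes $n=5$. Hence only $n\le4$ matters.

Let $\chi_j$ be the heavy quark fields. Products of $\phi$ with fermion kinetic terms are removed by real rescalings of the fields. Time reversal forbids $(\beta_j\cdot\partial\phi)\bar\chi_j\chi_j$. Parity and current conservation remove the other couplings of $\partial_\mu\phi$. What remains is
\begin{equation}
\mathcal L=\sum_{j=3,4}\bar\chi_j\Big[i\beta_j\cdot D-Fm\phi+\frac{(iD_\perp)^2}{2m}\Big]\chi_j
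-\frac{1-\kappa_0\phi}{4g_0^2}\,G^a_{\mu\nu}G^{a\mu\nu}+\dots,
\label{eq:L}
\end{equation}
where the omitted terms do not contain $\phi$. The coefficients $F$ and $\kappa_0$ follow by taking $\phi$ constant. The kinetic operator is not renormalized \cite{LM}.

There is also the hard production vertex $V(k_3,k_4,\phi)$, with $k_j$ the residual momenta. It is needed to first order in its arguments. For constant $\phi$ and on-shell momenta all loops in the effective theory are scaleless. At such points $V$ is therefore the dimensionally regulated $t\bar t$ amplitude with mass $m(1+F\phi)$ and coupling $a(1+\kappa\phi)$, times a factor $1-F\phi$ from the normalization of the two heavy states.

\paragraph{Emission from the hard vertex.}
The only $O(1/\lambda)$ interaction is $-Fm\phi\bar\chi_j\chi_j$. It is removed by
\begin{equation}
\bar\chi_j\to(1+\eta_j\phi)\bar\chi_j,\qquad \chi_j\to(1-\eta_j\phi)\chi_j,\qquad \eta_j=Fm/\omega_j .
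\end{equation}
This puts $\phi$ into the hard vertex. Through the kinetic operator it also generates
\begin{equation}
\delta\mathcal L_j=F\,\bar\chi_j\big[\phi\,e_j\cdot iD+\tfrac i2(e_j\cdot\partial\phi)\big]\chi_j .
\label{eq:dL}
\end{equation}
The chromomagnetic operator is unchanged, and the $1/m^2$ operators give terms of order $\lambda$.

When $\phi$ is emitted at the hard vertex, no soft or collinear loop depends on $q$. All such loops are scaleless, including those with power-suppressed interactions. With $\bar\eta=\eta_3+\eta_4$, the linearity of $V$ gives
\begin{equation}
\eta_3V(q,0,0)+\eta_4V(0,q,0)+\partial_\phi V
=\bar\eta\,V\Big(\frac{\eta_3q}{\bar\eta},\frac{\eta_4q}{\bar\eta},\frac1{\bar\eta}\Big)+O(\lambda).
\label{eq:V}
\end{equation}
The point on the right conserves momentum. It also satisfies both mass-shell conditions $\beta_j\cdot k_j=Fm\phi$, and it agrees with Eq.~(\ref{eq:map}) up to $O(\lambda^2)$. No off-shell information is needed, and Eq.~(\ref{eq:V}) equals
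\begin{equation}
\big(\bar\eta-F+\kappa\,a\,\partial_a\big)\mathcal M(\tilde p;\tilde m)+O(\lambda),
\label{eq:hard}
\end{equation}
where $\mathcal M$ is the unsubtracted $t\bar t$ amplitude.

\paragraph{Emission from the long-distance fields.}
The remaining insertions are already $O(\lambda^0)$, so everything else can be taken at leading power. Soft gluons then decouple from the collinear fields into Wilson lines. Corrections of order $\lambda^{1/2}$ vanish, since the collinear integrals depend on no transverse vector of that size.

With Eq.~(\ref{eq:dL}) the heavy quark equation of motion is still of first order. Its characteristics have tangent $\beta_j+F\phi e_j$, which integrates to Eq.~(\ref{eq:path}) with $\xi$ multiplied by $F/v$. The propagator is the Wilson line along this curve times a factor independent of the gluon field. That factor can be read off at tree level. The insertion of $\delta\mathcal L_j$ thus gives
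\begin{equation}
F\Big(K_j-\frac{e_j\cdot q}{2\omega_j}\Big)\mathcal M
=F\Big(K_j+\frac12-\frac{M_h^2}{2\omega_j^2}\Big)\mathcal M .
\label{eq:bend}
\end{equation}
The operator $\phi G^2$ is inserted once, either in the soft sector or in one collinear sector. It gives $\kappa_0(J_s+J_1+J_2)\mathcal M$.

\paragraph{Sum and subtraction.}
The terms $F/2$ in Eq.~(\ref{eq:bend}) cancel the $-F$ in Eq.~(\ref{eq:hard}), and
\begin{equation}
\bar\eta-\sum_{j=3,4}\frac{FM_h^2}{2\omega_j^2}=F\eta+O(\lambda).
\end{equation}
Since $\tilde p_j/\tilde m=\beta_j+e_j/\eta+O(\lambda^2)$, we have $\eta\mathcal M=(\eta Z+\delta_eZ)\cR+O(\lambda)$. Multiplying the sum of all terms by $Z^{-1}$ gives Eq.~(\ref{eq:main}).

The operator $\cK$ is finite because it is the variation of a renormalized Wilson line correlator, whose counterterm depends only on the tangents at the cusp. Then $\cJ$ is finite because $\cR_h$ is. Equation~(\ref{eq:ren}) also gives $d\cK/d\ln\mu=[\Gamma,\cK]-\delta_e\Gamma$, which fixes the logarithms of $\omega_j$ in $\cK$ at every order.

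\boldmath
\section{Results for $t\bar th$ production at NNLO}
\label{sec:nnlo}
\unboldmath

The two low-energy constants are known \cite{Catani,Devoto,CKS}. They are $\kappa=a/3+11a^2/12+\dots$ and $F=1+aF_1+a^2F_2+\dots$, with
\begin{equation}
F_1=-\frac32C_F,\qquad
F_2=\frac{33}{16}C_F^2-\frac{185}{48}C_FC_A+\frac{13}{24}C_F(n_l+1)-\frac38C_Fb_0\ln\frac{\mu^2}{m^2}.
\end{equation}
Here and below
\begin{equation}
b_0=\frac{11}3C_A-\frac23n_l,\qquad b_1=\frac{67}9C_A-\frac{10}9n_l,\qquad
b_2=\frac{404}{27}C_A-\frac{56}{27}n_l .
\end{equation}
We expand $\cR=a\sum_na^n\cR^{(n)}$ and likewise $\cR_h$. The operators $\cK=\sum_na^n\cK^{(n)}$ and $\cJ=\sum_na^n\cJ^{(n)}$ start at $n=1$. Up to $O(\lambda)$, Eq.~(\ref{eq:main}) becomes
\begin{align}
v\cR_h^{(0)}&=\eta\,\cR^{(0)},\label{eq:LO}\\
v\cR_h^{(1)}&=\eta\big(\cR^{(1)}+F_1\cR^{(0)}\big)+\big(\cK^{(1)}+\tfrac13\big)\cR^{(0)},\\
v\cR_h^{(2)}&=\eta\big(\cR^{(2)}+F_1\cR^{(1)}+F_2\cR^{(0)}\big)+\big(\cK^{(1)}+\tfrac23\big)\cR^{(1)}\nonumber\\
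&\quad+\big(\cK^{(2)}+F_1\cK^{(1)}+\tfrac13\cJ^{(1)}+\tfrac{11}{12}\big)\cR^{(0)} .
\label{eq:NNLO}
\end{align}

To write the operators, let $w=\cos\theta$ and $S=\sin\theta$. We define functions of $\theta$, all vanishing at $\theta=0$, by
\begin{gather}
B_0=\theta,\qquad B_{n+1}'=B_n\cot\theta,\qquad U_0=\tfrac16\theta(\pi^2-\theta^2),\qquad X_0'=2B_1,\qquad H'=X_0,\nonumber\\
U_1'=\zeta_3+U_0\cot\theta-\tfrac12X_0,\qquad X_1'=2X_0\cot\theta+6B_2-2U_0 .
\label{eq:funcs}
\end{gather}
Those that we need are iterated integrals of weight at most four. They enter through
\begin{align}
E_n&=\frac{B_n-Sw}{S^3},\nonumber\\
r_0&=\frac{\theta-2B_1-U_0+X_0\cot\theta}{S^3}+\frac{B_1+U_0'\cot\theta}{S},\label{eq:r}\\
r_1&=\frac2{S^3}\Big[(1-3\zeta_3)\theta+2B_1-6B_2+2H+2U_0-U_1+(X_1-X_0)\cot\theta\Big]\nonumber\\
&\quad+\frac{6B_2+(8\zeta_3-3X_0)\cot\theta}{S}.\nonumber
\end{align}

With $\Lambda_j=\ln[\mu/(-2\omega_j-i0)]$, Appendix~\ref{app:K} gives
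\begin{equation}
\cK^{(n)}=-\sum_{j=3,4}\sum_{k\ne j}\T_j\cdot\T_k\;(e_j\cdot\beta_k)\;\Phi^{(n)}(w_{jk},\Lambda_j)
+\delta_{n2}\,\cK_{\rm tri},\qquad n=1,2,
\label{eq:K}
\end{equation}
where
\begin{align}
\Phi^{(1)}&=E_0\Lambda+E_1,\label{eq:Phi1}\\
\Phi^{(2)}&=\frac{b_0}4\big[E_0(\Lambda^2+\zeta_2)+2E_1\Lambda+2E_2\big]+\frac{b_1}4\Phi^{(1)}+\frac{b_2}{16}E_0
+C_A\Big[r_0(\Lambda+1)+\frac{r_1}4\Big].
\label{eq:Phi2}
\end{align}
For the $t\bar t$ dipole, $\theta=\pi+i\,\mathrm{arccosh}(p_3\cdot p_4/m^2)$, reached within the strip $0\le{\rm Re}\,\theta<\pi$. When $k$ is massless one sets
\begin{equation}
E_n=\frac1w,\qquad r_0=-\frac{\zeta_2}{2w},\qquad r_1=-\frac{7\zeta_3}{2w}.
\label{eq:light}
\end{equation}

The term $\cK_{\rm tri}$ is a sum of structures $if^{abc}\T_i^a\T_j^b\T_k^c$ with spin-independent coefficients. We have not calculated it, because it drops out of the unpolarized NNLO cross section by a known argument \cite{CF}. Each structure is a commutator of two dipole operators, and so is antisymmetric in a real orthonormal color basis. The spin-summed Born color matrix for $t\bar t$ production is real and symmetric. The trace of their product vanishes.

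For the second operator, let
\begin{gather}
L_q=\ln\frac{\mu^2}{-M_h^2-i0},\qquad L_i=\ln\frac{\mu^2}{2p_i\cdot q},\qquad
z_{ij}=-\frac{M_h^2w_{ij}}{2\omega_i\omega_j},\nonumber\\
\ell(z)=\tfrac14\ln^2z+\tfrac12L_q\ln z+\tfrac12\Li(1-z).
\end{gather}
Appendix~\ref{app:J} gives
\begin{align}
\cJ^{(1)}&=\T_1\cdot\T_2\,\ell(z_{12})
+\sum_{i=1,2}\sum_{j=3,4}\T_i\cdot\T_j\Big[\ell(z_{ij})+\frac{L_q^2-2L_q\Lambda_j+\zeta_2}4\Big]+\T_3\cdot\T_4\,g_{34}\nonumber\\
&\quad+\frac{C_F}2(g_{33}+g_{44})
+\frac18\sum_{i=1,2}\big[C_i(2L_i^2-L_q^2-\zeta_2)+c_iL_i+c_i'\big].
\label{eq:J}
\end{align}
Here $(c_i,c_i')=(3C_F,7C_F)$ for quarks and $(b_0,b_1)$ for gluons, and
\begin{equation}
g_{jk}=\Big[\frac\theta2(\Lambda_j+\Lambda_k)+B_1\Big]\cot\theta
+\frac{1-z_{jk}}4\int_{-\infty}^{\infty}\!d\tau\,\frac{\ln(y+i0)}{y-1},\qquad
y=-\frac{M_h^2(\cosh\tau+w_{jk})}{2\omega_j\omega_k}.
\label{eq:g}
\end{equation}
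For $j=k$ one has $w_{jj}=-1$, and the first term is replaced by $\Lambda_j+1$. The heavy-light $z_{ij}$ are positive. For the incoming pair $0<z_{12}<1$, and one uses $\ln z=\ln z_{12}-2\pi i$ together with $\Li(1-z)=\zeta_2-\Li(z)-\ln z\ln(1-z)$.

Equations~(\ref{eq:LO}), (\ref{eq:NNLO}), (\ref{eq:K}) and (\ref{eq:J}) determine the spin-summed two-loop correction $2\,{\rm Re}\langle\cR_h^{(0)}|\cR_h^{(2)}\rangle$ with a relative error $O(\lambda^2)$. The only two-loop process-dependent input is the corresponding interference for $t\bar t$ production, which is known in full color for both channels \cite{BCF}.

The results pass the following analytic checks.
\begin{enumerate}
\item At tree level the amplitudes are elementary when all final particles are at rest. Equation~(\ref{eq:LO}) is then exact for $q\bar q$. For color-singlet $gg$, external emission gives $2m/M_h$ and internal emission gives $-1$, in units of $\cR^{(0)}/v$. The sum is $\eta\,[1-M_h^2/(4m^2)]$, so the error is quadratic as claimed.
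\item The poles of $K_j$ cancel in Eq.~(\ref{eq:ren}). At two loops this requires our calculation to reproduce the full angular dependence of the cusp anomalous dimension \cite{KR}.
\item Separate two-loop diagrams contain powers of $\ln w$ at large $w$, and all of them cancel in $r_1$. The limit of $\Phi^{(2)}$ contains $b_2-14\zeta_3C_A$, the combination familiar from the two-loop collinear anomaly \cite{BN}.
\item The poles of $J_s+J_1+J_2$ cancel in Eq.~(\ref{eq:ren}), although those of the separate terms depend on $q$.
\end{enumerate}

At the physical masses the expansion parameter is not very small. In the $gg$ example above, the ratio of the exact to the approximate amplitude moves from $1-M_h/2m\simeq0.64$ at leading power to $1-M_h^2/4m^2\simeq0.87$. The gain at two loops over the LHC phase space has to be established numerically, which we have not done. Whatever its size, Eq.~(\ref{eq:NNLO}) fixes two orders in the soft expansion of any future full-color calculation.

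\appendix
\section{The bent Wilson line at two loops}
\label{app:K}

The undeformed $W$ is scaleless, so by non-abelian exponentiation \cite{webs} $K_j$ is the variation of the sum of webs. Webs on a single line have no first variation, because $e_j\cdot\beta_j=0$. Three-line webs, and the commutators that arise in Eq.~(\ref{eq:ren}), belong to $\cK_{\rm tri}$. Two-line webs are proportional to $\T_j\cdot\T_k$ and can be computed for a color-singlet cusp, where $\T_j\cdot\T_k=-C_F$.

We work in Euclidean space and Feynman gauge, with propagator $D(x)=N|x|^{-2\nu}$, $\nu=1-\ep$ and $N=\Gamma(\nu)/(4\pi^{\nu+1})$. The contour comes in along $y=-tn$ and leaves along $x=su+\xi(s)e$. Here $u,n$ are unit vectors, $u\cdot n=w$, $e\cdot u=0$, and $e\cdot n=\delta w$ continues to $-e_j\cdot\beta_k$. By dimensional analysis,
\begin{equation}
\delta\ln W=\T_j\cdot\T_k\,\delta w\sum_L(g_0^2N)^Lk_L(w,\ep)\int_0^\infty ds\,\xi(s)\,s^{-2+2L\ep}.
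\label{eq:var}
\end{equation}
The profile (\ref{eq:path}) becomes $\xi=(e^{\omega_js}-1)/\omega_j$ with $\omega_j<0$. The integral is then $\Gamma(2L\ep)(-\omega_j)^{-2L\ep}/(1-2L\ep)$.

Since $k_L$ does not depend on the profile, we compute it with $\xi=s^{1-2L\ep}$. Every diagram is then scale invariant, and $k_L$ is the coefficient of $\int ds/s$. An exchange $\int ds\,dt\,(\dot x\cdot n)P$, with a scalar kernel $P$ depending on $|x|$, $|y|$ and $|x-y|$, contributes
\begin{equation}
(1-2L\ep+w\partial_w)\int_0^\infty dt\,P\big|_{s=1}.
\label{eq:rule}
\end{equation}
Let $Q=1+2wt+t^2$. The substitution $t+w=S\cot\psi$ gives
\begin{equation}
A\equiv\int_0^\infty\frac{dt}{Q^\nu}=\frac1S\int_0^\theta d\psi\Big(\frac S{\sin\psi}\Big)^{2\ep}=\frac1S\sum_n(2\ep)^nB_n ,
\end{equation}
and so
\begin{equation}
k_1(\ep)=(1-2\ep+w\partial_w)A=2\nu\int_0^\infty\frac{dt}{Q^{\nu+1}}=(1-2\ep)\sum_n(2\ep)^nE_n .
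\end{equation}

We need $k_2$ through $O(\ep)$. Apart from vacuum polarization, the two-loop part of $\ln W$ is \cite{KR,ESZ}
\begin{equation}
\frac{g_0^4C_FC_A}2\Big[\int_{1>2>3}\!\mathcal V\,Y(x_1,x_2,x_3)
-\int_{1>2>3>4}\!(\dot x_1\cdot\dot x_3)(\dot x_2\cdot\dot x_4)D(x_1-x_3)D(x_2-x_4)\Big],
\label{eq:webs}
\end{equation}
with $Y=\int d^dz\,D_1D_2D_3$ and $D_i=D(z-x_i)$. For points 1 and 2 on the outgoing line we split the three-gluon vertex as in the pinch technique \cite{pinch}:
\begin{align}
\mathcal V&=(\dot x_1\cdot\dot x_2)\,\dot x_3\cdot(\partial_2-\partial_1)
+2\big[(\dot x_2\cdot\dot x_3)\dot x_1-(\dot x_1\cdot\dot x_3)\dot x_2\big]\cdot\partial_3\nonumber\\
&\quad+\big[(\dot x_2\cdot\dot x_3)\partial_{s_1}-(\dot x_1\cdot\dot x_3)\partial_{s_2}\big].
\end{align}
We call these the convection, spin and pinch terms. The case of two points on the incoming line is the mirror image. The pinch terms of both lines integrate to the kernel $g_0^2C_A[2Y(x,x,y)-Y(0,x,y)]$. There are five contributions to $k_2$.

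\paragraph{(a) Propagator terms.}
Vacuum polarization and the first pinch kernel add up to $g_0^2\,b\,Y(x,x,y)$, where
\begin{equation}
b=\frac{(11-7\ep)C_A-2(1-\ep)n_l}{3-2\ep},\qquad
Y(x,x,y)=\frac{N^2|x-y|^{-2+4\ep}}{4\ep(1-2\ep)}.
\end{equation}
Since $b/(1-2\ep)=b_0+b_1\ep+b_2\ep^2+\dots$, they contribute $(b_0+b_1\ep+b_2\ep^2)\,k_1(2\ep)/(4\ep)$. The other four contributions are proportional to $C_A$, which we omit.

\paragraph{(b) Pinch at the cusp.}
Write $\int dt\,Y(0,x,y)=N^2|x|^{-1+4\ep}\,U(\theta)/S$. Applying the Laplacian in $x$ gives
\begin{equation}
\big[\partial_\theta^2+2\nu\cot\theta\,\partial_\theta-(1-4\ep)(1+2\ep)\big]\frac US=-A .
\end{equation}
Through $O(\ep)$ this reads $U''=-\theta+2\ep[(U\cot\theta)'-B_1]$. Regularity requires $U(0)=U(\pi)=0$. The solution is $U=U_0+2\ep U_1$. The constant $\zeta_3$ in $U_1'$ is fixed by
\begin{equation}
\int_0^\pi U_0\cot\theta\,d\theta=-\frac{\pi\zeta_3}4,\qquad H(\pi)=\frac{3\pi\zeta_3}2,
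\label{eq:ints}
\end{equation}
which follow from the Fourier series of $\ln(2\sin\theta)$. By Eq.~(\ref{eq:rule}),
\begin{equation}
k^{(b)}=-\partial_w(U\cot\theta)+4\ep\,U_0/S .
\end{equation}

\paragraph{(c) Crossed ladder.}
For each gluon put $s_i=e^{\sigma_i}$, $t_i=e^{\sigma_i-\tau_i}$ and $f_i=1/(2\cosh\tau_i+2w)$. The gluons cross when $0<\sigma_{12}<\tau_{12}$, where $\sigma_{12}=\sigma_1-\sigma_2$ and $\tau_{12}=\tau_1-\tau_2$. If gluon 1 or 2 is varied, the scale factors are $e^{\mp2\ep\sigma_{12}-\ep(\tau_1+\tau_2)}$. Their integrals over $\sigma_{12}$ are $\tau_{12}(1-2\ep\tau_{1,2})+O(\ep^2)$. After the two cases are combined, the $O(\ep)$ term is odd under $\tau_i\to-\tau_i$ and drops out. Hence
\begin{equation}
k^{(c)}=\tfrac12\partial_w(w^2\Xi)-4\ep\,w\,\Xi,\qquad
\Xi=\tfrac12\int d\tau_1d\tau_2\,|\tau_{12}|\,f_1^\nu f_2^\nu .
\end{equation}

To find $\Xi$, let $g_p=S^\nu\int d\tau\,e^{ip\tau}f^\nu$. Because $D$ is harmonic, $g_p''=(p^2+\mathcal U)g_p$ with $\mathcal U=-\ep\nu/S^2$. Therefore $(\partial_\theta^3-4\mathcal U\partial_\theta-2\mathcal U')g_p^2=4p^2\partial_\theta g_p^2$. Inserting this in $S^{2\nu}\Xi=\int dp\,(g_{p=0}^2-g_p^2)/(2\pi p^2)$ and using Parseval's identity gives
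\begin{equation}
(\partial_\theta^3-4\mathcal U\partial_\theta-2\mathcal U')(S^{2\nu}\Xi)=-4\,\partial_\theta(S^{2\nu}\rho)+O(\ep^2).
\label{eq:ode}
\end{equation}
Here we used $\int d\tau f^{2\nu}=\rho+O(\ep^2)$, with
\begin{equation}
\rho\equiv\int_0^\infty\frac{t\,dt}{Q^{2\nu}}=\frac{1-w\,k_1(2\ep)}{2(1-2\ep)}
=\frac{1+2\ep-(\theta-2\ep\theta+4\ep B_1)\cot\theta}{2S^2}+O(\ep^2).
\end{equation}

The solution is regular at $\theta=0$. There the variable $\varrho=1/(1+e^{-\tau})$ gives
\begin{equation}
\Xi(0)=\int_0^1d\varrho\,\frac{\Pi(\varrho)\Pi(1-\varrho)}{\varrho(1-\varrho)}=1+\ep(8-2\zeta_2)+O(\ep^2),\qquad
\Pi(\varrho)=\int_0^\varrho\frac{dx}{[x(1-x)]^\ep}.
\end{equation}
Set $S^2\Xi=X_0+2\ep X_1$. One integration of Eq.~(\ref{eq:ode}) with this boundary value gives
\begin{equation}
X_0''=2\theta\cot\theta,\qquad X_1''=2(X_0\cot\theta)'+6B_1\cot\theta+\theta^2-\pi^2/3,
\end{equation}
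in agreement with the definitions (\ref{eq:funcs}).

\paragraph{(d) Convection and vertex terms.}
Combine the convection term with the second integral of Eq.~(\ref{eq:webs}) for three points on one line. The result is one-gluon exchange with an effective current. For a line oriented outwards,
\begin{equation}
j^\mu(z)=\frac{g_0^2C_A}2\int_{s_1>s_2}\Big[D_1\partial^\mu D_2-D_2\partial^\mu D_1
+D(x_1-x_2)\int_{x_2}^{x_1}dx^\mu\,\delta^d(z-x)\Big].
\end{equation}
This current is conserved for each $s_1,s_2$. Its field thus obeys Maxwell's equations, whose radial component is Gauss's law on the sphere $|z|=r$, as in radial quantization \cite{Chien}. Only the radial current is needed.

Use $z\cdot\partial D_i=-(2\nu+x_i\cdot\partial_{x_i})D_i$ and integrate by parts in $s_i$. For a straight line, and away from the line itself, this gives
\begin{equation}
z\cdot j=-g_0^2C_A\int ds\,s\,D(z-x(s))^2=-g_0^2C_AN^2r^{2-4\nu}\rho(\theta).
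\label{eq:radial}
\end{equation}
If the current belongs to the straight line $k$, Gauss's law on the cap $\psi<\theta$ gives the force on line $j$. Its contribution to $k_2$ is $S^{-2\nu-1}\int_0^\theta d\psi\,\sin^{2\nu}\!\psi\,\rho(\psi)$.

If the current belongs to the bent line, its variation scales as $r^{-3}$. The potential $r\,\delta A_r$ seen by line $k$ then satisfies Poisson's equation on the sphere with source $r^3\delta j_r$. Since $x=s\dot x+4\ep\,\xi e$, the first equality in Eq.~(\ref{eq:radial}) acquires a correction. At $O(\ep)$ this is proportional to $\int d\tau_1d\tau_2\,{\rm sgn}(\tau_{12})f_1\partial_wf_2$, which vanishes by parity. The $O(\ep^2)$ remainder is integrable on the sphere.

The variation of the main term involves $\partial_w\int dt\,t^{1-4\ep}Q^{-2\nu}$, which equals $\partial_w\rho$ by $t\to1/t$. The charge on the line is displaced by the same angle. The source is therefore an infinitesimal rigid rotation of the straight-line source, and the two lines contribute equally:
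\begin{equation}
k^{(d)}=\frac2{S^{2\nu+1}}\int_0^\theta d\psi\,\sin^{2\nu}\!\psi\,\rho(\psi)
=\frac{\theta-B_1+2\ep(\theta+2B_1-3B_2)}{S^3}+O(\ep^2).
\end{equation}

\paragraph{(e) Spin term.}
This vanishes on a straight line. On the bent line it is the conserved current
\begin{equation}
j^\mu=-g_0^2C_A(u^\mu e^\sigma-e^\mu u^\sigma)\,\partial_\sigma\int_{s_1>s_2}\big[\xi'(s_1)-\xi'(s_2)\big]D_1D_2 .
\end{equation}
The bracket is $-4\ep\ln(s_1/s_2)+O(\ep^2)$, so $r^3j_r=-4\ep\,g_0^2C_AN^2\,\delta w\,\partial_w(X_0/S^2)$. This is again a rigid rotation, now of the density $4\ep(X_0/S^2-3\zeta_3)$. The constant makes the total charge on the sphere vanish, by Eq.~(\ref{eq:ints}). Gauss's law gives
\begin{equation}
k^{(e)}=\frac{4\ep}{S^3}\Big[H-\frac32\zeta_3(\theta-Sw)\Big].
\end{equation}

\paragraph{Sum and renormalization.}
With $\partial_w=-S^{-1}\partial_\theta$ and Eq.~(\ref{eq:funcs}), the five terms add up to
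\begin{equation}
k_2=\frac{b_0+b_1\ep+b_2\ep^2}{4\ep}\,k_1(2\ep)+C_A(r_0+\ep\,r_1)+O(\ep^2).
\end{equation}
The dipole part of $\Gamma$ is $-\T_j\cdot\T_k(a\gamma_0+a^2\gamma_1)$. Up to constants \cite{KR,FNPY},
\begin{equation}
\gamma_0=\theta\cot\theta,\qquad
\gamma_1=\frac{b_1}4\gamma_0+C_A\Big[\frac{X_0}2\cot^2\theta-(B_1+U_0)\cot\theta-\frac{\theta^2}2\Big],
\end{equation}
so that $\partial_w\gamma_0=E_0$ and $\partial_w\gamma_1=b_1E_0/4+C_Ar_0$. We insert
\begin{equation}
g_0^2N=a\Big(1-\frac{ab_0}{4\ep}\Big)e^{\ep\gamma_E}\Gamma(1-\ep)\Big(\frac\mu2\Big)^{2\ep}
\end{equation}
in Eq.~(\ref{eq:var}) and add $\delta_e\ln Z$. The coefficient of $\T_j\cdot\T_k\,\delta w$ becomes
\begin{align}
&a\Big(1-\frac{ab_0}{4\ep}\Big)\frac{(1+\frac52\zeta_2\ep^2)\,e^{2\ep\Lambda}k_1}{2\ep(1-2\ep)}
+a^2\,\frac{(1+9\zeta_2\ep^2)\,e^{4\ep\Lambda}k_2}{4\ep(1-4\ep)}\nonumber\\
&\qquad-\frac{aE_0}{2\ep}-a^2\Big(\frac{\partial_w\gamma_1}{4\ep}-\frac{b_0E_0}{16\ep^2}\Big).
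\end{align}
All poles cancel, and the limit $\ep\to0$ gives Eqs.~(\ref{eq:Phi1}) and (\ref{eq:Phi2}).

A massless line $k$ is the limit $\theta=i\chi$, $\chi\to\infty$. The limit is smooth, since the region collinear to the undeformed line is scaleless at leading power. Only the $1/S$ terms of $r_{0,1}$ survive. One has $-iB_1\to(\chi^2+\zeta_2)/2$ and
\begin{equation}
-6iB_2+3X_0\to-6\int_0^\infty d\psi\,\psi\coth\psi\,\ln(1-e^{-2\psi})=\frac92\zeta_3 .
\end{equation}
This gives Eq.~(\ref{eq:light}).

\section{The local variation of the coupling}
\label{app:J}

\paragraph{Soft part.}
Inserting $\phi G^2$ in one-gluon exchange gives $J_s=\frac12\sum_{i,j}\T_i\cdot\T_j\,I_{ij}$. The sum includes $i=j$, and
\begin{equation}
I_{ij}=ig_0^2\int\frac{d^dk}{(2\pi)^d}\,
\frac{(k\cdot k')(\beta_i\cdot\beta_j)-(\beta_i\cdot k')(\beta_j\cdot k)}{k^2\,k'^2\,(\beta_i\cdot k)(\beta_j\cdot k')},\qquad k'=q-k,
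\end{equation}
with $+i0$ in each denominator. Use $2k\cdot k'=q^2-k^2-k'^2$, $\beta_i\cdot k'=\omega_i-\beta_i\cdot k$ and $\beta_j\cdot k=\omega_j-\beta_j\cdot k'$. Terms that depend on at most one of the two indices vanish by color conservation, and we drop them from $I_{ij}$.

Let $w=w_{ij}$, $z=z_{ij}$ and $\bar x=1-x$. Feynman parameters give a box and two triangles,
\begin{align}
\frac{I_{ij}}{a(\mu^2e^{\gamma_E})^\ep}&=\omega_i\omega_j(1-z)\,\Gamma(2+\ep)\int_0^1dx\int_0^\infty\frac{ds\,dt}{\Delta^{2+\ep}}\nonumber\\
&\quad+\frac w2\Gamma(1-\ep)\Gamma(2\ep)\Big[\int_0^\infty\frac{(-2\omega_j)^{-2\ep}\,dy}{(\beta_j^2+2wy+\beta_i^2y^2)^{1-\ep}}+(i\leftrightarrow j)\Big],\\
\Delta&=s^2\beta_i^2+t^2\beta_j^2+2wst-2xs\,\omega_i-2\bar xt\,\omega_j-x\bar xq^2 .\nonumber
\end{align}
We evaluate them for positive $w$, $-\omega_i$ and $-q^2$, and continue each of these with $-i0$. This gives the prescriptions stated in Sec.~\ref{sec:nnlo}. Terms of $O(\ep)$ are omitted from the results.

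For two massless lines the triangles are scaleless. Rescaling $s\to\bar xs$ and $t\to xt$ factors out the $x$ integral $\Gamma(-\ep)^2/\Gamma(-2\ep)$. What is left is proportional to $\int_0^\infty d\sigma\,(1+\sigma)^{-1-\ep}/(1+z\sigma)$, with $z=0$ for $i=j$. Thus
\begin{equation}
I_{12}=\frac a2e^{\ep L_q}\Big[\frac{\ln z}\ep-\Li\Big(1-\frac1z\Big)\Big],\qquad
I_{ii}=-\frac a2e^{\ep L_q}\Big[\frac1{\ep^2}-\frac{\zeta_2}2\Big].
\end{equation}

For $i$ massless and $j$ heavy, integrate over $s$, set $t=x\sigma q^2/(2\omega_j)$, and extract the pole at $x=0$. The box is
\begin{equation}
\frac a4\int_0^\infty\frac{(z-1)\,d\sigma}{(1+\sigma)(1+z\sigma)}\Big[\frac1\ep+2\Lambda_j-2\ln\Big(1+\frac1\sigma\Big)\Big].
\end{equation}
The triangles are beta functions. Together they give
\begin{equation}
I_{ij}=a\Big\{\frac{e^{2\ep\Lambda_j}\ln z}{4\ep}+\frac{\Li(1-z)}2
+\frac1{8\ep^2}\Big[\Big(\frac{\mu w}{-\omega_i}\Big)^{2\ep}-e^{2\ep\Lambda_j}\Big]+\frac{\zeta_2}4\Big\}.
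\end{equation}

For two heavy lines the box is finite. Rescale as in the massless case and trade $x$ for $\tau=\ln[xt/(\bar xs)]$. The $s$ and $t$ integrals then give $\ln y/[4\omega_j\omega_k(y-1)]$, with $y$ as in Eq.~(\ref{eq:g}). Each triangle contains $wA=(\theta+2\ep B_1)\cot\theta+O(\ep^2)$, which is replaced by $1/(1-2\ep)$ for $j=k$. Hence $I_{jk}=a[\theta\cot\theta/(2\ep)+g_{jk}]$, with $\theta\cot\theta\to1$ for $j=k$.

\paragraph{Collinear part.}
After the multipole expansion, $\phi$ depends only on the light-front time $x^+$ of parton $i$. In light-cone gauge the collinear Wilson line is absent. Rescaling the gluon field by $g_0(x^+)$ changes its kinetic term only by a total derivative. The Hamiltonian is thus the usual one with a time-dependent coupling, and $J_i$ vanishes at tree level.

At second order the parton passes through a two-parton state of mass $M$, with probability
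\begin{equation}
d\mathcal P=\frac a2\,\frac{(\mu^2e^{\gamma_E})^\ep}{\Gamma(1-\ep)}\,\frac{dM^2}{(M^2)^{1+\ep}}\,\frac{dx}{(x\bar x)^\ep}\,P_i(x),
\end{equation}
where
\begin{equation}
P_q=C_F\Big[\frac{2x}{\bar x}+(1-\ep)\bar x\Big],\qquad
P_g=C_A\Big[\frac x{\bar x}+\frac{\bar x}x+x\bar x\Big]+\frac{n_l}2\Big[1-\frac{2x\bar x}{1-\ep}\Big].
\end{equation}
Either vertex can carry the factor $\frac12e^{iq\cdot x}$. The two ordered time integrals give
\begin{equation}
J_i=-\frac12\int d\mathcal P\,\frac{M^4}{2\omega_i}\Big[\frac1{M^2}+\frac1{M^2-2\omega_i}\Big].
\end{equation}
After scaleless terms are dropped, the $M^2$ integral is $\Gamma(\ep)\Gamma(1-\ep)(-2\omega_i)^{-\ep}$. The $x$ integrals are beta functions, and
\begin{equation}
J_i=\frac a8\,e^{\ep L_i}\Big[\frac{4C_i}{\ep^2}+\frac{c_i}\ep+c_i'-2\zeta_2C_i\Big].
\end{equation}

\paragraph{Sum.}
By color conservation the poles of $J_s+J_1+J_2$ combine into
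\begin{equation}
a\Big[\sum_{i<j}\T_i\cdot\T_j\frac{\gamma_{ij}}{2\ep}+\frac{C_F}{2\ep}
+\sum_{i=1,2}\Big(\frac{C_i}{4\ep^2}+\frac{c_i}{8\ep}\Big)\Big].
\end{equation}
Here $\gamma_{ij}$ is $\theta\cot\theta$, $\ln(2w/\mu)$ or $\ln(2w/\mu^2)$ for two, one or no heavy lines. This is minus the one-loop term of $Z$ \cite{FNPY}, so it cancels $a\,\partial_aZ$ in Eq.~(\ref{eq:ren}). The finite part is Eq.~(\ref{eq:J}).

\end{document}
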